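# Painlevé asymptotics and dispersive decay for the defocusing Ablowitz–Ladik equation with summable data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamane proved that solutions of the defocusing integrable discrete nonlinear Schrödinger equation with rapidly decreasing data are described near $|n|=2t$ by a Painlevé II function. We prove this for all data in $\ell^1$ with values in the open unit disc, with an error $o(t^{-1/3})$ that is uniform on the whole lattice. No weight is needed, and the $\ell^1$ norm may be large. Yamane's error $O(t^{-2/3})$ near the fronts requires only one finite moment. The space $\ell^1$ cannot be replaced by $\bigcap_{p>1}\ell^p$. We also prove a pointwise dispersive bound of the same form as for the linear equation. Its continuum limit is an $L^1\to L^\infty$ estimate for the defocusing cubic NLS with large data.

## 1. Introduction

We study

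$$i\dot R_n+(R_{n+1}-2R_n+R_{n-1})-|R_n|^2(R_{n+1}+R_{n-1})=0,\qquad n\in\mathbb Z,\tag{1.1}$$

under the usual standing assumption $\sup_n|R_n(0)|<1$.

### Known results

Write $\ell^{2,1}$ for the space of sequences with $\sum(1+n^2)|R_n|^2<\infty$. It is a proper subspace of $\ell^1$.

- For data decreasing faster than every power, Yamane treated the sector $|n|\le(2-\delta)t$ in [Y1]. In [Y2, Theorem 1] he obtained a Painlevé II formula with error $O(t^{-2/3})$ in the zones $\big||n|-2t\big|\le Mt^{1/3}$.
- Chen, He and Fan [CHF] lowered the hypothesis to $\ell^{2,1}$ in the oscillatory and the decaying sectors.
- For small data in $\ell^{2,1}$, Stewart [St] obtained asymptotics in all regions, with error $O(t^{-2/5})$ in the Painlevé zones.
- For the focusing lattice with data in $\ell^{2,1}$, Chen, Fan and Wang [CFW] give a Painlevé formula with error $O(t^{-1/2})$.

To my knowledge, all earlier proofs of the Painlevé formula for (1.1), and even of the decay $\|R(t)\|_{\ell^\infty}=O(t^{-1/3})$, require a spatial weight. Weights are also assumed in the corresponding results for the modified KdV equation [DZ1, CL]. For the linear lattice equation, $\ell^1$ suffices for this decay [SK].

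### New results

Assume only that

$$\Lambda:=\sum_m\operatorname{artanh}|R_m(0)|<\infty,$$

which is equivalent to $R(0)\in\ell^1$. Let $(\mathsf a_\pm,\mathsf b_\pm)$ be the first row of

$$\prod_{m\in\mathbb Z}\frac1{\sqrt{1-|R_{\pm m}(0)|^2}}\begin{pmatrix}1&i^{-m}R_{\pm m}(0)\\ i^{m}\overline{R_{\pm m}(0)}&1\end{pmatrix}.$$

In all matrix products the index increases from left to right. Put $\kappa_\pm=\mathsf b_\pm/\mathsf a_\pm$, so that $|\kappa_\pm|<1$.

For $0\le k<1$, let $P_k$ be the Ablowitz–Segur solution of $P''=sP+2P^3$, determined by $P_k(s)\sim k\operatorname{Ai}(s)$ as $s\to+\infty$, with $P_0=0$. For complex $\kappa$ put $P_\kappa=e^{i\arg\kappa}P_{|\kappa|}$. For $t\ge1$ set

$$s(n,t)=\frac{|n|-2t}{t^{1/3}},\qquad \eta(t)=\sum_m|R_m(0)|\min\Big(1,\frac{|m|}{t^{1/3}}\Big).$$

By dominated convergence, $\eta(t)\to0$. Define the remainder $\mathcal R_n(t)$ by

$$R_n(t)=i^{|n|}e^{-2it}\,t^{-1/3}P_{\kappa_\pm}\big(s(n,t)\big)+\mathcal R_n(t),$$

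with the sign $+$ for $n\ge0$ and $-$ for $n<0$.

**Theorem 1.** *Let $\Lambda<\infty$.*

*(a) As $t\to\infty$, $\ \sup_{n\in\mathbb Z}|\mathcal R_n(t)|=o(t^{-1/3})$.*

*(b) For every $M>0$, all $t\ge1$ and all $|n|\ge2t-Mt^{1/3}$,*

$$|\mathcal R_n(t)|\le C(M,\Lambda)\,t^{-1/3}\big(t^{-1/3}+\eta(t)\big).$$

Part (b) gives the following errors in a region containing Yamane's.

| Initial data | Error |
|---|---|
| $\ell^1$ | $o(t^{-1/3})$ |
| $\sum\lvert m\rvert^\sigma\lvert R_m(0)\rvert<\infty$, $0<\sigma<1$ | $O(t^{-(1+\sigma)/3})$ |
| $\ell^{2,1}$ | $o(t^{-1/2})$ |
| $\sum\lvert m\rvert\,\lvert R_m(0)\rvert<\infty$ | $O(t^{-2/3})$ |

For the third row, apply Cauchy–Schwarz to the terms $|m|>K$ of $\eta$, and let first $t$ and then $K$ tend to infinity. The exponent $2/3$ in the last row cannot be improved in general. Indeed, translating the data by four sites preserves $\kappa_\pm$ but shifts the profile by $4t^{-1/3}$ in the variable $s$. Deep inside the cone $|n|<2t$, part (a) does not replace the finer formulas known for weighted data.

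The second theorem uses the following envelope of the linear kernel $|J_k(2t)|$. With $s=s(k,t)$, let

$$\mathcal E(k,t)=\begin{cases}t^{-1/3}(1+|s|)^{-1/4},&s\le0,\\ t^{-1/3}e^{-s},&s\ge0.\end{cases}$$

**Theorem 2.** *There is an absolute constant $C$ such that, for all $n\in\mathbb Z$ and $t\ge1$,*

$$|R_n(t)|\le Ce^{C\Lambda}\sum_m\mathcal E(n-m,t)\,|R_m(0)|.$$

*In particular, $\|R(t)\|_{\ell^\infty}\le Ce^{C\Lambda}\,t^{-1/3}\|R(0)\|_{\ell^1}$.*

**Corollary 3.** *Let $\psi$ solve $i\psi_t+\psi_{xx}=2|\psi|^2\psi$ on $\mathbb R$, with $\psi(0)=\psi_0\in L^1\cap L^2$. Then, with an absolute constant $C$,*

$$\|\psi(t)\|_{L^\infty}\le Ce^{C\|\psi_0\|_{L^1}}\|\psi_0\|_{L^1}\,|t|^{-1/2},\qquad t\ne0.$$

This decay rate was known for data in weighted spaces [HN, DZ2]. For unweighted data, X. Chen [Ch] recently obtained asymptotics in the $L^2$ norm, and showed that classical modified scattering can fail for smooth data in $L^1\cap L^2$. Corollary 3 shows that the linear decay rate still holds for such data.

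**Proposition 4.** *Let $0<c\le1$, and let $R_m(0)=c\,i^m(\log m)/m$ for $m\ge2$ and $R_m(0)=0$ otherwise. Then $R(0)\in\ell^p$ for every $p>1$, but*

$$\limsup_{t\to\infty}t^{1/3}\|R(t)\|_{\ell^\infty}=\infty.$$

### Method

A wave of frequency $\theta$ that reaches site $n$ at time $t$ starts from $n-2t\cos\theta$. We cut the initial data at this frequency-dependent point. The transfer matrices of the two pieces give an approximate solution of the inverse problem at time $t$. Its failure to be analytic is a sum over lattice sites of *linear* oscillatory terms, so no smoothness of the reflection coefficient is needed.

Section 2 recalls standard scattering theory [APT] in the language of nonlinear Fourier series [TT]. The outer function $D$ in Section 4 plays the role of the function $\delta$ of Deift and Zhou [DZ1]. Working with approximate membership in Hardy spaces is in the spirit of Varzugin [V] and Do [Do].

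### Notation

On the unit circle $\mathbb T$ write $z=e^{i\theta}$ with $|\theta|\le\pi$. The mean $\langle f\rangle$ and the norms $\|f\|_p$ refer to $d\theta/2\pi$. The *spectrum* of $f$ is the set of indices of its nonzero Fourier coefficients. The Hardy spaces $H^p$ and $H^p_0$ consist of the $L^p$ functions with spectrum $\ge0$ and $\ge1$, respectively. Put $\mathcal H_+=H^2$ and $\mathcal H_-=\overline{H^2_0}$, with orthogonal projections $\Pi_\pm$. A bar always denotes complex conjugation.

We write $A\lesssim B$ for $A\le Ce^{C\Lambda}B$. The constant $C$ is absolute, except in Section 5, where it may depend on $M$. Throughout, $\varepsilon=t^{-1/3}$.

## 2. Scattering theory

Substituting $R_n=i^ne^{-2it}q_n$ in (1.1) gives

$$\dot q_n=\rho_n^2\,(q_{n-1}-q_{n+1}),\qquad\rho_n^2=1-|q_n|^2.\tag{2.1}$$

This is an ordinary differential equation in each $\ell^p$. Since $\frac d{dt}\rho_n^2=-2\rho_n^2\operatorname{Re}\big(\bar q_n(q_{n-1}-q_{n+1})\big)$, the condition $|q_n|<1$ persists. Hence $\|q(t)\|_{\ell^p}\le e^{2|t|}\|q(0)\|_{\ell^p}$, and the solution is global.

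### Transfer matrices

For $q\in\ell^1$, $z\in\mathbb T$ and an interval $\Omega\subset\mathbb Z$, put

$$T_m=\frac1{\rho_m}\begin{pmatrix}1&q_mz^m\\ \bar q_mz^{-m}&1\end{pmatrix},\qquad G_\Omega=\prod_{m\in\Omega}T_m=\begin{pmatrix}a_\Omega&b_\Omega\\ \bar b_\Omega&\bar a_\Omega\end{pmatrix}.$$

The matrix $T_m$ is Hermitian with eigenvalues $\exp(\pm\operatorname{artanh}|q_m|)$. So the products converge uniformly, and

$$\|G_\Omega\|\le e^\Lambda,\qquad\|T_m-I\|\lesssim|q_m|,\qquad|a_\Omega|^2-|b_\Omega|^2=1.\tag{2.2}$$

Up to the factor $\prod_\Omega\rho_m^{-1}$, the functions $a_\Omega$ and $b_\Omega$ are sums of the monomials

$$q_{m_1}\bar q_{m_2}q_{m_3}\cdots\,z^{m_1-m_2+m_3-\cdots},\qquad m_1<m_2<\cdots\ \text{ in }\Omega,$$

of even and odd length, respectively. Thus $\bar a_\Omega\in H^\infty$, $\langle a_\Omega\rangle=\prod_\Omega\rho_m^{-1}$, and $b_\Omega$ has spectrum in $\Omega$. If $\Omega$ has least element $n$, then

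$$\langle z^{-n}b_\Omega\rangle=q_n\langle a_\Omega\rangle.\tag{2.3}$$

Along the deformation $\tau q$, $0\le\tau\le1$, the continuous function $a_\Omega$ has modulus at least $1$ on $\mathbb T$. Its winding number is therefore zero, and $1/\bar a_\Omega\in H^\infty$.

We write $a,b$ when $\Omega=\mathbb Z$, $a_y^+,b_y^+$ when $\Omega=[y,\infty)$, and $a_y^-,b_y^-$ when $\Omega=(-\infty,y-1]$. The reflection coefficient $r=b/a$ satisfies $|r|^2\le1-e^{-2\Lambda}$. The first row of $G_{(-\infty,y-1]}=G_{\mathbb Z}G_{[y,\infty)}^{-1}$ gives

$$ra_y^+-b_y^+=b_y^-/a,\qquad a_y^+-\bar r\,b_y^+=\overline{a_y^-/a}.\tag{2.4}$$

A direct computation from (2.1) gives $\dot T_m=A_mT_m-T_mA_{m+1}$, where

$$A_m=\begin{pmatrix}\mu_m&\nu_m\\ \bar\nu_m&-\mu_m\end{pmatrix},\qquad\mu_m=i\sin\theta-i\operatorname{Im}(q_{m-1}\bar q_m),\qquad\nu_m=q_{m-1}z^m+q_mz^{m-1}.$$

The derivative of a finite product telescopes, and $A_m\to\operatorname{diag}(i\sin\theta,-i\sin\theta)$ as $|m|\to\infty$, locally uniformly in time. Hence $a$ is conserved, and $b$ is multiplied by $e^{2it\sin\theta}$.

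### Reconstruction

For $\omega\in L^\infty$ let $\Gamma_\omega:\mathcal H_-\to\mathcal H_+$ be the Hankel operator $\Gamma_\omega f=\Pi_+(\omega f)$. On $\mathcal H_-\oplus\mathcal H_+$ define

$$\mathcal L_\omega(f,g)=(f-\Gamma_\omega^*g,\ g-\Gamma_\omega f).$$

If $\|\omega\|_\infty<1$, then $\|\mathcal L_\omega^{-1}\|\le(1-\|\omega\|_\infty)^{-1}$. So there is a unique pair $(u,v)$ with $\mathcal L_\omega(u-1,v)=(0,\Pi_+\omega)$. Equivalently,

$$u\in1+\mathcal H_-,\qquad v\in\mathcal H_+,\qquad\omega u-v\in\mathcal H_-,\qquad u-\bar\omega v\in\mathcal H_+.\tag{2.5}$$

Define $\Phi(\omega)=\langle v\rangle=\langle\omega u\rangle$.

By (2.4), the pair $(a_n^+,z^{-n}b_n^+)/\langle a_n^+\rangle$ solves (2.5) for $\omega=z^{-n}r$. By (2.3), $q_n=\Phi(z^{-n}r)$. This holds at every time.

In Sections 3–5, $q_m$ without a time argument, $r$, $a_y^\pm$ and $b_y^\pm$ refer to the **initial** data. We have shown that

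$$q_n(t)=\Phi(S_nr),\qquad\text{where}\quad S_k(z)=z^{-k}e^{t(z-1/z)}=\sum_jJ_{k+j}(2t)z^j.\tag{2.6}$$

Note also that $\kappa_+=r(1)$.

## 3. A linear lemma

Let $I_k=\{e^{i\theta}:2t\cos\theta\ge k\}$. This is the arc on which the phase of $S_k$ increases. It is symmetric about $z=1$, and may be empty or all of $\mathbb T$.

**Lemma 5.** *For $t\ge1$ and $k\in\mathbb Z$ there are functions $B_k^\pm$ such that*

$$1_{I_k}S_k-B_k^+\in H^4_0,\qquad1_{\mathbb T\setminus I_k}S_k-B_k^-\in\overline{H^4_0},\qquad\|B_k^\pm\|_p\le C\,\mathcal E(k,t)^{1/p}\quad(p=1,2,4).$$

*Proof.* We have $\overline{S_k(z)}=(-1)^kS_{-k}(-z)$. Also, up to a null set, $z\notin I_k$ if and only if $-z\in I_{-k}$. So we may take $B_k^-(z)=(-1)^k\overline{B^+_{-k}(-z)}$, and it suffices to construct $B_k^+$. If $k>2t$, take $B_k^+=0$.

Otherwise, deform $I_k$ into the punctured disc, keeping its endpoints fixed if it has any. The new path $\gamma$ will be $w=e^{i\theta-\tau(\theta)}$, with $0\le\tau\le1$ and $|\tau'|\le1$. Put

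$$B_k^+(z)=\int_\gamma\frac{1-|w|^2}{|z-w|^2}\,S_k(w)\,\frac{dw}{2\pi iw}.$$

The Poisson kernel has $L^p$ norm at most $C\tau^{1/p-1}$. By Minkowski's inequality,

$$\|B_k^+\|_p\le C\int_{I_k}\tau^{1/p-1}\exp(k\tau-2t\sinh\tau\cos\theta)\,d\theta.\tag{3.1}$$

For $j\ge0$, Poisson's formula and Cauchy's theorem give

$$\langle z^jB_k^+\rangle=\int_\gamma w^jS_k(w)\frac{dw}{2\pi iw}=\langle z^j1_{I_k}S_k\rangle.$$

So $1_{I_k}S_k-B_k^+$ has spectrum $\ge1$. It remains to choose $\tau$ and estimate (3.1). We use $\sinh\tau-\tau\le\tau^3/5$ for $0\le\tau\le1$.

*Case $|k|\le2t$.* Write $k=2t\cos\theta_0$ with $0\le\theta_0\le\pi$, and take $\tau=(\theta_0-|\theta|)/\pi$. We have

$$\sin\tfrac{\theta_0+|\theta|}2\ge\sin\tfrac{\theta_0-|\theta|}2\ge\tau,\qquad\sin\tfrac{\theta_0+|\theta|}2\ge\tfrac12\sin\theta_0,$$

the last inequality by concavity. Hence $\cos\theta-\cos\theta_0\ge\max(2\tau^2,\tau\sin\theta_0)$. The exponent in (3.1) is therefore

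$$-2t\big[\tau(\cos\theta-\cos\theta_0)+(\sinh\tau-\tau)\cos\theta\big]\le-t\tau^2\sin\theta_0-t\tau^3.$$

Integrating in $\tau$ gives

$$\|B_k^+\|_p\le C\min\big\{(t\sin\theta_0)^{-1/2},\,t^{-1/3}\big\}^{1/p}.$$

This is the required bound, since $(2t\sin\theta_0)^2=4t^2-k^2\ge2t^{4/3}|s(k,t)|$.

*Case $k<-2t$.* Here $I_k=\mathbb T$, and we take $\tau\equiv\varepsilon$. The exponent is at most $1-s(k,t)-2\varepsilon^{-2}(1+\cos\theta)$. Hence $\|B_k^+\|_p\le Ce^{-s(k,t)}\varepsilon^{1/p}\le C\mathcal E(k,t)^{1/p}$. ∎

## 4. The approximate solution and the proof of Theorem 2

### Splitting the reflection coefficient

For $y\in\mathbb Z$ put

$$\alpha_y=\overline{a_y^+}\,b_y^+,\qquad\beta_y=\frac{b_y^-}{a\,a_y^+}.$$

Then $\alpha_y$ has spectrum $\ge y$ and $\beta_y$ has spectrum $\le y-1$. By (2.4),

$$r=\frac{\alpha_y}{|a_y^+|^2}+\beta_y\qquad\text{for every }y.\tag{4.1}$$

By (2.2) and these spectral properties,

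$$\alpha_m-\alpha_{m+1}=z^mg_m,\qquad\beta_{m+1}-\beta_m=z^m\bar h_m,\tag{4.2}$$

where $g_m,h_m\in H^\infty$ and $\|g_m\|_\infty+\|h_m\|_\infty\lesssim|q_m|$. Moreover $\alpha_y\to0$ as $y\to+\infty$ and $\beta_y\to0$ as $y\to-\infty$, uniformly on $\mathbb T$.

### The construction

Fix $n$ and $t\ge1$, and let $\omega=S_nr$. Fix also $N\in\mathbb Z\cup\{-\infty\}$. We shall take $N=-\infty$ for Theorem 2 and $N\approx t^{1/3}$ for Theorem 1. Define the cutting point

$$Y(z)=\max\big(N,\lceil n-2t\cos\theta\rceil\big).$$

Thus $Y(z)\le m$ if and only if $m\ge N$ and $z\in I_{n-m}$. We write $a_Y^+$ for the function $z\mapsto a^+_{Y(z)}(z)$, and similarly $\alpha_Y$ and $\beta_Y$.

Let $\lambda=\log|a_Y^+|$, so that $0\le\lambda\le\Lambda$. Put

$$F(w)=\Big\langle\frac{z+w}{z-w}\,\lambda(z)\Big\rangle\quad(|w|<1),\qquad D=\overline{e^{F}}\ \text{ on }\mathbb T,\qquad d=e^{\langle\lambda\rangle}.$$

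Then $|D|=|a_Y^+|$, $\bar D^{\pm1}\in H^\infty$, $\langle D^{\pm1}\rangle=d^{\pm1}$, and $1\le d\le e^\Lambda$. Define

$$V=S_n\alpha_Y/\bar D,\qquad W=DS_n\beta_Y,\qquad Z=D-\bar\omega V.$$

All three functions are $\lesssim1$. Since (4.1) holds pointwise for every $y$, we may put $y=Y(z)$ in it. Together with $|D|^2-|V|^2=1$, this gives the exact identities

$$\omega D=V+W,\qquad Z=(1-V\bar W)/\bar D.\tag{4.3}$$

By (4.2) and $z^mS_n=S_{n-m}$,

$$V=\frac1{\bar D}\sum_{m\ge N}g_m1_{I_{n-m}}S_{n-m},\qquad W=D\beta_NS_n+D\sum_{m\ge N}\bar h_m1_{\mathbb T\setminus I_{n-m}}S_{n-m},$$

where $\beta_{-\infty}=0$.

If $N$ is finite, let $B$ be any bounded function such that $S_n-B$ has spectrum $\le-N$. If $N=-\infty$, put $B=0$. Define

$$E_1=\frac1{\bar D}\sum_{m\ge N}g_mB^+_{n-m},\qquad E_2=D\beta_NB+D\sum_{m\ge N}\bar h_mB^-_{n-m},\tag{4.4}$$

$$E_3=\big(E_1\bar E_2-V\bar E_2-\bar WE_1\big)/\bar D.\tag{4.5}$$

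Lemma 5 gives the first two of the following relations:

$$V-E_1\in H^4_0,\qquad W-E_2\in\overline{H^4_0},\qquad Z-E_3\in d^{-1}+H^2_0.\tag{4.6}$$

The third follows from them, because $Z-E_3=\big(1-(V-E_1)(\bar W-\bar E_2)\big)/\bar D$.

**Lemma 6.** *Let $(u,v)$ solve (2.5) for $\omega=S_nr$, and put*

$$\zeta=u-\bar\omega v,\qquad\tilde u=u-D/d\in\mathcal H_-,\qquad\tilde v=v-(V-E_1)/d\in\mathcal H_+.$$

*Then*

$$q_n(t)/d=\langle E_1\zeta+E_2u-E_3v\rangle,\tag{4.7}$$

$$\mathcal L_\omega(\tilde u,\tilde v)=d^{-1}\big({-\Pi_-}(E_3+\bar\omega E_1),\ \Pi_+(E_1+E_2)\big).\tag{4.8}$$

*Proof.* We have

$$vZ-V\zeta=uW-(\omega u-v)D,$$

since both sides equal $vD-uV$. By (2.5) and (4.6), the means of the four terms are

$$\langle vZ\rangle=\langle v\rangle/d+\langle vE_3\rangle,\qquad\langle V\zeta\rangle=\langle E_1\zeta\rangle,\qquad\langle uW\rangle=\langle uE_2\rangle,\qquad\langle(\omega u-v)D\rangle=0.$$

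Since $\langle v\rangle=q_n(t)$, this proves (4.7). For (4.8), apply $\Pi_-$ and $\Pi_+$, respectively, to

$$\tilde u-\bar\omega\tilde v=\zeta-(Z+\bar\omega E_1)/d,\qquad\tilde v-\omega\tilde u=(v-\omega u)+(W+E_1)/d.\qquad∎$$

### Proof of Theorem 2

Take $N=-\infty$ and put $X=\sum_m|q_m|\,\mathcal E(n-m,t)$. By Lemma 5 and Hölder's inequality,

$$\|E_1\|_p+\|E_2\|_p\lesssim\sum_m|q_m|\,\mathcal E(n-m,t)^{1/p}\le\Lambda^{1-1/p}X^{1/p}\lesssim X^{1/p}\qquad(p=1,2,4).$$

Then (4.5) gives $\|E_3\|_p\lesssim X^{1/p}$ for $p=1,2$. Since $\|\mathcal L_\omega^{-1}\|\le2e^{2\Lambda}$, (4.8) gives $\|\tilde u\|_2+\|\tilde v\|_2\lesssim X^{1/2}$.

Consequently each of $u,v,\zeta$ is the sum of a function with $L^\infty$ norm $\lesssim1$ and a function with $L^2$ norm $\lesssim X^{1/2}$. By (4.7),

$$|R_n(t)|=|q_n(t)|\lesssim\sum_{j=1}^3\big(\|E_j\|_1+X^{1/2}\|E_j\|_2\big)\lesssim X.\qquad∎$$

## 5. Proof of Theorem 1

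In Sections 5.1–5.3 we assume $t\ge1$ and $s:=\varepsilon(n-2t)\ge-M$. We write

$$\eta=\eta(t),\qquad\kappa=r(1),\qquad\omega_0=\kappa S_n,\qquad N=\lceil1/\varepsilon\rceil,\qquad\varpi(\theta)=1+|\theta|/\varepsilon.$$

Let $(u_0,v_0)$ solve (2.5) for $\omega_0$. We first compare $q_n(t)$ with $\Phi(\omega_0)$, which is the solution whose initial data are $\kappa$ at site $0$ and zero elsewhere. We then compare $\Phi(\omega_0)$ with $\varepsilon P_\kappa(s)$.

### 5.1 Auxiliary estimates

**Lemma 7.** *Let $k\in\mathbb Z$ and $x=\varepsilon(k-2t)$, and let $\nabla$ be the forward difference in $k$. Then*

$$|\nabla^jJ_k(2t)|\le C\varepsilon^{1+j}e^{-x}\quad(0\le j\le3),\qquad|J_k(2t)-\varepsilon\operatorname{Ai}(x)|\le C\varepsilon^3e^{-x}.$$

*Also $|\operatorname{Ai}(x)|+|\operatorname{Ai}'(x)|\le Ce^{-x}$ for all real $x$.*

*Proof.* Put $w=1+i\xi$ and $\phi(w)=2t(\sinh\varepsilon w-\varepsilon w)$. Integrating the generating function over $|z|=e^\varepsilon$ gives the first of the formulas

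$$J_k(2t)=\frac\varepsilon{2\pi}\int_{|\xi|\le\pi/\varepsilon}e^{\phi(w)-xw}\,d\xi,\qquad\operatorname{Ai}(x)=\frac1{2\pi}\int_{\mathbb R}e^{w^3/3-xw}\,d\xi.$$

We have $\operatorname{Re}(w^3/3)=\frac13-\xi^2$. For $|\xi|\le\pi/\varepsilon$ we have $\operatorname{Re}\phi\le1-4\xi^2/\pi^2$ and $|\phi-w^3/3|\le C\varepsilon^2|w|^5$. Each difference inserts a factor $e^{-\varepsilon w}-1=O(\varepsilon|w|)$. The claims follow by integration, using $|e^A-e^{A'}|\le|A-A'|\max(|e^A|,|e^{A'}|)$ for the comparison with $\operatorname{Ai}$. ∎

We now choose $B$. Fix a smooth function $\chi$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$, and put

$$B=\sum_k\chi(k/N)J_{n+k}(2t)z^k.$$

Then $S_n-B$ has spectrum $\le-N$, as required. By Lemma 7, the $j$-th differences of the coefficients of $B$ are $\lesssim\varepsilon^{1+j}e^{-\varepsilon k}$ for $j\le3$. They vanish for $k<-2N-3$. Summing in $k$ gives $\|(z-1)^jB\|_\infty\lesssim\varepsilon^j$, and hence

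$$|B|\lesssim\varpi^{-3},\qquad\|\varpi B\|_p\lesssim\varepsilon^{1/p}\quad(1\le p\le\infty).\tag{5.1}$$

The next lemma controls the phase of $D$ near $z=1$. The symmetry of the arc is what prevents a logarithmic loss.

**Lemma 8.** *Let $f\in H^\infty$, $I=\{|\theta|\le\theta_0\}$, $0\le x<1$, and $K_x=(z+x)/(z-x)$. Then*

$$|\langle1_IK_x\operatorname{Re}f\rangle|\le6\|f\|_\infty.$$

*Proof.* We may assume $0<\theta_0\le\pi$. Put $x'=1-\theta_0/\pi$. If $x\le x'$, then $\|1_IK_x\|_1\le2(1-x')/(1-x)\le2$, which suffices. If $x>x'$, write

$$1_IK_x=(K_x-K_{x'})+1_IK_{x'}-1_{\mathbb T\setminus I}(K_x-K_{x'}).$$

By Schwarz's formula, the first term contributes $f(x)-f(x')$. The second has $L^1$ norm at most $2$. So does the third, because

$$|K_x-K_{x'}|=\frac{2(x-x')}{|z-x|\,|z-x'|}\le\frac{2\pi\theta_0}{\theta^2}.\qquad∎$$

### 5.2 Reduction to a constant reflection coefficient

**Proposition 9.** $\ |q_n(t)-\Phi(\omega_0)|\lesssim\varepsilon\eta$.

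*Proof.* We use the construction of Section 4 with the present $N$ and $B$.

*Step 1: the Hankel operators are close.* Since $\sum_{m\ge N}|q_m|\le\eta\le\Lambda$, (4.2) gives

$$\|\alpha_N\|_\infty+\|V\|_\infty\lesssim\eta.\tag{5.2}$$

Replacing $T_m(z)$ by $T_m(1)$ one factor at a time gives

$$|r(z)-\kappa|\lesssim\sum_m|q_m|\min(1,|m\theta|)\le\eta\varpi.$$

By (4.1) and (5.2), it follows that

$$|\beta_N-\kappa|\lesssim\eta\varpi.\tag{5.3}$$

Now write

$$\omega-\omega_0=\frac{S_n\alpha_N}{|a_N^+|^2}+B(\beta_N-\kappa)+(S_n-B)(\beta_N-\kappa).$$

The first two terms are $\lesssim\eta$ in $L^\infty$. The third has negative spectrum, so its Hankel operator is zero. Hence

$$\|\mathcal L_\omega-\mathcal L_{\omega_0}\|\lesssim\eta.\tag{5.4}$$

*Step 2: $D$ is close to $1$ near $z=1$.* From $G_{[m,\infty)}=T_mG_{[m+1,\infty)}$ we get

$$\overline{a_m^+}\Big/\overline{a_{m+1}^+}=\rho_m^{-1}\Big(1+\bar q_m\,z^{-m}b^+_{m+1}\Big/\overline{a^+_{m+1}}\Big).$$

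The function multiplying $\bar q_m$ lies in the unit ball of $H^\infty$. So the right side equals $e^{f_m}$, where $f_m\in H^\infty$ and

$$\|f_m\|_\infty\le-\log\rho_m-\log(1-|q_m|)\lesssim|q_m|.$$

Telescoping gives

$$\lambda=\sum_{m\ge N}1_{I_{n-m}}\operatorname{Re}f_m.$$

Thus $\|\lambda\|_\infty\lesssim\eta$. Put $x=1-\varepsilon/2$. By Lemma 8, $|F(x)|\lesssim\eta$.

The function $(F-F(x))^2$ belongs to $H^1$ and vanishes at $x$. Integrating its real part against the Poisson kernel $\operatorname{Re}K_x$ shows that

$$\big\langle|F-F(x)|^2\operatorname{Re}K_x\big\rangle=2\big\langle(\lambda-\operatorname{Re}F(x))^2\operatorname{Re}K_x\big\rangle\lesssim\eta^2.$$

Since $\operatorname{Re}K_x\ge(2\varepsilon\varpi^2)^{-1}$ and $|D-1|\le e^\Lambda|F|$, we obtain

$$\|(D-1)/\varpi\|_2\lesssim\eta\,\varepsilon^{1/2},\qquad|d-1|\lesssim\eta.\tag{5.5}$$

*Step 3: the errors.* By Lemma 5 and $\mathcal E\le\varepsilon$, both sums in (4.4) have $L^p$ norm $\lesssim\eta\varepsilon^{1/p}$ for $p=1,2,4$. With (5.1), this gives $\|E_2\|_p\lesssim\varepsilon^{1/p}$ for the same $p$. Next,

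$$D\beta_NB-\kappa B=D(\beta_N-\kappa)B+\kappa(D-1)B.$$

By (5.1), (5.3) and (5.5), both $(\beta_N-\kappa)B$ and $(D-1)B$ have $L^p$ norm $\lesssim\eta\varepsilon^{1/p}$ for $p=1,2$. Using also (5.2) in (4.5), we conclude that

$$\|E_1\|_p+\|E_2-\kappa B\|_p+\|E_3\|_p\lesssim\eta\,\varepsilon^{1/p}\qquad(p=1,2).\tag{5.6}$$

*Step 4: comparison.* Since $\Pi_+S_n=\Pi_+B$,

$$\mathcal L_{\omega_0}(u_0-1,v_0)=(0,\kappa\Pi_+B).$$

By (4.8), (5.5) and (5.6), $\mathcal L_\omega(\tilde u,\tilde v)$ differs from this by $\lesssim\eta\varepsilon^{1/2}$ in norm. Hence $\tilde u$, $\tilde v$, $u_0-1$ and $v_0$ all have $L^2$ norm $\lesssim\varepsilon^{1/2}$. Subtracting the two equations and using (5.4) gives

$$\|\tilde u-(u_0-1)\|_2\lesssim\eta\,\varepsilon^{1/2}.\tag{5.7}$$

Each of $u,v,\zeta$ is the sum of a function with $L^\infty$ norm $\lesssim1$ and a function with $L^2$ norm $\lesssim\varepsilon^{1/2}$. So (4.7) and (5.6) give

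$$|q_n(t)/d-\kappa\langle Bu\rangle|\lesssim\eta\varepsilon.$$

Since $u-u_0=(D/d-1)+\tilde u-(u_0-1)$, the estimates (5.1), (5.5) and (5.7) give $|\langle B(u-u_0)\rangle|\lesssim\eta\varepsilon$. Finally,

$$\kappa\langle Bu_0\rangle=\kappa\langle S_nu_0\rangle=\Phi(\omega_0),$$

and this number is $\lesssim\varepsilon$ in modulus. As $|d-1|\lesssim\eta$, the proposition follows. ∎

### 5.3 The constant reflection coefficient

Let $\mathcal A_s$ be the operator on $L^2(0,\infty)$ with kernel $\operatorname{Ai}(s+x+y)$. Its norm is at most $1$, because the Fourier transform of $\operatorname{Ai}$ has modulus one. We use the classical representation [AS, HM, TW]

$$P_\kappa(s)=\kappa\,\big[(1-|\kappa|^2\mathcal A_s^2)^{-1}\operatorname{Ai}(s+\cdot)\big](0),\qquad|\kappa|<1.\tag{5.8}$$

**Proposition 10.** $\ |\Phi(\omega_0)-\varepsilon P_\kappa(s)|\lesssim\varepsilon^2$.

*Proof.* Let $\mathsf u,\mathsf v\in L^2(0,\infty)$ solve

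$$\mathsf u=\bar\kappa\mathcal A_s\mathsf v,\qquad\mathsf v=\kappa\operatorname{Ai}(s+\cdot)+\kappa\mathcal A_s\mathsf u.\tag{5.9}$$

Their $L^2$ norms are $\lesssim1$, and $\mathsf v(0)=P_\kappa(s)$ by (5.8). By (5.9), Lemma 7 and Cauchy–Schwarz, $\mathsf u$, $\mathsf v$ and their first derivatives are $\lesssim e^{-x}$. Put

$$u_1=\varepsilon\sum_{j\ge1}\mathsf u(\varepsilon j)z^{-j},\qquad v_1=\varepsilon\sum_{k\ge0}\mathsf v(\varepsilon k)z^k.$$

In the bases $z^{-j}$ and $z^k$, the operator $\Gamma_{\omega_0}$ has the matrix

$$\kappa J_{n+j+k}(2t)=\kappa\varepsilon\operatorname{Ai}(s+\varepsilon j+\varepsilon k)+O\big(\varepsilon^3e^{-\varepsilon(j+k)}\big).$$

A left or right Riemann sum of mesh $\varepsilon$ differs from $\int_0^\infty f$ by at most $\varepsilon\int_0^\infty|f'|$. Comparing with (5.9), we find that in each component of

$$\mathcal L_{\omega_0}(u_1,v_1)-(0,\Pi_+\omega_0)$$

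the Fourier coefficient of index $l$ is $\lesssim\varepsilon^2e^{-\varepsilon|l|}$. This pair therefore has norm $\lesssim\varepsilon^{3/2}$, and so $\|u_0-1-u_1\|_2\lesssim\varepsilon^{3/2}$. Since $\|\Pi_+S_n\|_2\lesssim\varepsilon^{1/2}$,

$$\Phi(\omega_0)=\kappa\langle S_nu_0\rangle=\kappa J_n(2t)+\kappa\varepsilon\sum_{j\ge1}J_{n+j}(2t)\,\mathsf u(\varepsilon j)+O(\varepsilon^2).$$

By the same Riemann sum estimate and (5.9), the right side is $\varepsilon\mathsf v(0)+O(\varepsilon^2)$. ∎

### 5.4 Conclusion

Propositions 9 and 10 prove Theorem 1(b) for $n\ge0$. The case $n<0$ follows because (1.1) is invariant under $n\mapsto-n$, and this reflection exchanges $\kappa_+$ and $\kappa_-$.

For (a), we first note that

$$|P_\kappa(s)|\le C_\kappa(1+|s|)^{-1/4}\qquad(s\le0,\ |\kappa|<1).\tag{5.10}$$

This is classical. It also follows by applying part (b) and Theorem 2 to the data $R_m(0)=\kappa\delta_{m0}$, along times $t\to\infty$ at which $2t+st^{1/3}$ is an integer.

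Let $M\ge1$ and suppose $s(n,t)\le-M$. If $|m|\le t^{1/3}$, then $s(n-m,t)\le1-M$, and so $t^{1/3}\mathcal E(n-m,t)\le M^{-1/4}$. The remaining sites satisfy $\sum_{|m|>t^{1/3}}|R_m(0)|\le\eta(t)$. By Theorem 2 and (5.10),

$$t^{1/3}|\mathcal R_n(t)|\le C'\big(M^{-1/4}+\eta(t)\big),$$

where $C'$ does not depend on $M$, $n$ or $t$. Using (b) where $s(n,t)\ge-M$, we obtain

$$\limsup_{t\to\infty}\ t^{1/3}\sup_n|\mathcal R_n(t)|\le C'M^{-1/4}.$$

Letting $M\to\infty$ proves (a). ∎

## 6. Proof of Corollary 3

The cubic NLS is globally well posed in $L^2(\mathbb R)$ [Ts], and it preserves Sobolev regularity. A uniform $L^\infty$ bound passes to $L^2$ limits. By approximation in $L^1\cap L^2$ and time reversal, we may therefore assume that $\psi_0\in C_c^\infty$ and $t>0$.

For small $h>0$, let $R^h$ solve (1.1) with $R_n^h(0)=h\psi_0(hn)$. The corresponding constants $\Lambda$ tend to $\|\psi_0\|_{L^1}$ as $h\to0$. The function $\psi^h_n(\tau)=h^{-1}R_n^h(\tau/h^2)$ satisfies

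$$i\dot\psi^h_n+h^{-2}(\psi^h_{n+1}-2\psi^h_n+\psi^h_{n-1})=|\psi^h_n|^2(\psi^h_{n+1}+\psi^h_{n-1}).$$

Use the norm $\|f\|_{(h)}=(h\sum|f_n|^2)^{1/2}$. By Taylor's formula and the Sobolev regularity of $\psi$, the samples $\psi(\tau,hn)$ satisfy this equation up to an error $O(h^2)$ in this norm, uniformly for $0\le\tau\le t$.

Let $\delta_n(\tau)=\psi_n^h(\tau)-\psi(\tau,hn)$. The linear lattice flow is unitary. So, as long as $\sup_n|\delta_n|\le1$, Gronwall's inequality gives $\|\delta\|_{(h)}=O(h^2)$, and hence $\sup_n|\delta_n|=O(h^{3/2})$. By continuity, this holds on all of $[0,t]$ when $h$ is small.

Fix $x$ and let $n=\lfloor x/h\rfloor$. For small $h$, every $m$ in the support of $R^h(0)$ satisfies $|n-m|\le t/h^2$. Since $\mathcal E(k,T)\le T^{-1/2}$ for $|k|\le T$, Theorem 2 gives

$$|\psi^h_n(t)|\le Ce^{C\Lambda}\,t^{-1/2}\,h\sum_m|\psi_0(hm)|.$$

Letting $h\to0$ completes the proof. ∎

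## 7. Proof of Proposition 4

Here $q_m(0)=c(\log m)/m$ for $m\ge2$. The solution of (2.1) is real, global, and continuous in $\ell^2$. Suppose the conclusion fails. Then $|q_n(t)|\le K(1+t)^{-1/3}$ for some $K$ and all $n$ and $t\ge0$.

This decay and continuity in $\ell^2$ give $\sup_{n,\,t\ge0}|q_n(t)|<1$. Hence $w_n=\operatorname{artanh}q_n$ satisfies

$$\dot w_n=q_{n-1}-q_{n+1},\qquad|w_n|\le C(1+t)^{-1/3},\qquad|w_n-q_n|\le C(1+t)^{-1}.$$

In this section constants may depend on the solution, but not on the large integer $N$ below.

Fix $\varphi\in C_c^\infty(\mathbb R)$ with $\varphi\ge0$ and $\varphi=1$ on $[0,1]$. Put

$$\varphi_n(t)=\varphi\Big(\frac{n-2t}N\Big),\qquad\Theta(t)=\sum_n\varphi_n(t)w_n(t).$$

Summation by parts gives

$$\dot\Theta=\sum_n\dot\varphi_n(w_n-q_n)+\sum_n(\dot\varphi_n+\varphi_{n+1}-\varphi_{n-1})q_n.$$

Each sum has $O(N)$ nonzero terms. Also $\dot\varphi_n=O(N^{-1})$ and $\dot\varphi_n+\varphi_{n+1}-\varphi_{n-1}=O(N^{-3})$. Therefore

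$$|\dot\Theta|\le C(1+t)^{-1}+CN^{-2}(1+t)^{-1/3}.$$

Since $|\Theta(N^3)|\le C$, integration over $[0,N^3]$ gives $\Theta(0)\le C\log N$. But

$$\Theta(0)\ge c\sum_{m=2}^N\frac{\log m}m\sim\frac c2\log^2N,$$

which is a contradiction for large $N$. ∎
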